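\documentclass[preprint]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\Id}{\mathrm{Id}}
\begin{document}
\begin{frontmatter}

\title{Power-law fluctuations in chaotic maps with matrix amplification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an expanding Markov map, open or closed, that drives the amplification of a vector by position-dependent, non-commuting matrices. For scalar gain, Lepri argued that the stationary tail exponent solves $L(q)=r$, where $L(q)$ is the generalized Lyapunov exponent and $r$ is the escape rate. We prove this law for every H\"older continuous invertible matrix gain with a non-degenerate input. For irreducible gains we obtain the exact asymptotics of the distribution. It is a power law with a quasi-periodic modulation, which disappears under a condition that can be checked on two periodic orbits. In that case we also prove a L\'evy limit law for the signal integrated along a single trajectory. No independence, positivity or fiber bunching of the matrices is assumed.
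\end{abstract}
\end{frontmatter}

\section{Introduction}

When a signal is amplified along a chaotic trajectory, the rare orbits that collect an exceptional gain can dominate its statistics. One example is light travelling through a network of active and passive fibers \cite{LTG}. Since the work of Deutsch \cite{Deutsch}, generalized Lyapunov exponents $L(q)$ have been used to predict the fat tails produced by such multiplicative fluctuations.

Lepri \cite{Lepri20} modelled the network by a piecewise-linear map that multiplies a scalar energy by one of two gain factors. For trajectories that escape at rate $r$ and are re-injected, a saddle-point argument and simulations led him to a tail exponent $q_*$ given by
\begin{equation}
L(q_*)=r .
\label{law}
\end{equation}
He suggested that this relation holds much more generally. Larger graphs were later studied in a Markov approximation \cite{Lepri23}.

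For scalar gain much is known rigorously. The theorem of Kesten and Goldie \cite{Kesten73,Goldie} has been extended to Markov-dependent multipliers \cite{Saporta,Roit,Collamore}. Beare and Toda \cite{BT} treated finite Markov chains with resetting, which covers the open maps of \cite{Lepri20}. For H\"older functions of a chaotic orbit there are Lalley's renewal theorem \cite{Lalley} and Keller's logarithmic tail asymptotics for driven concave maps \cite{Keller}.

A field with several components, such as polarizations or modes, is multiplied by matrices instead. Exact tails are known when these are \emph{independent} \cite{Kesten73,BDGHU,GL}. The closest result to ours is that of Guivarc'h and Le Page \cite{GL}, for strongly irreducible and proximal products. The recent works \cite{BM,CLR} also concern random products. For matrices driven by a chaotic orbit, the spectral theory of \cite{PP,MV} is perturbative around $q=0$. It also requires fiber bunching, meaning that the anisotropy of the gain is weaker than the expansion of the map. We are not aware of an exact tail theorem in this setting.

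In the present paper we prove such a theorem, for closed and open nonlinear maps, with no restriction on $q_*$ or on the anisotropy. The main difficulty is that, without bunching, the matrix products along neighbouring orbits need not have comparable norms. We replace this comparison by an estimate on averages over preimages. The renewal step then follows the Choquet--Deny strategy of \cite{Feller,Kesten74,Mentemeier}.

Section \ref{sec:model} introduces the model and its stationary measure. In Section \ref{sec:gle} we construct an eigenfunction associated with $L(q)$. The tail theorem is proved in Section \ref{sec:open} and the L\'evy law in Section \ref{sec:levy}. Examples follow in Section \ref{sec:ex}. The Appendix contains the arguments on invariant subspaces.

\section{Map model}
\label{sec:model}

We study the dynamics
\begin{equation}
x_{n+1}=f(x_n),\qquad u_{n+1}=G(x_n)u_n+s(x_n),\qquad E_n=|u_n|,
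\label{model}
\end{equation}
where $u_n\in\mathbb R^d$ and $G(x)$ is an invertible matrix. The unit interval is divided into finitely many closed intervals, the bonds, whose disjoint union is $X$. Each of finitely many transitions $e$ corresponds to a subinterval $J_e$ of a bond, and the $J_e$ have disjoint interiors. The map $f$ sends $J_e$ onto a whole bond as a $C^{1+\theta}$ diffeomorphism, with $0<\theta\le1$ and $|f'|\ge1/\kappa>1$. Its inverse branch is $b_e$. The transition graph is strongly connected and aperiodic.

A ray at $x$ survives the step with probability $\sigma(x)$, where $0<\sigma\le1$ on each $J_e$ and $\sigma=0$ elsewhere. When it escapes, $x_{n+1}$ is drawn uniformly and $u_{n+1}$ is an independent copy of a bounded random vector $\zeta$. This includes holes, partial leaks and random resetting. The map is \emph{closed} if $\sigma\equiv1$.

The functions $G,s,\sigma$ are $\theta$-H\"older on each $J_e$, with values at endpoints taken branch by branch. We fix a bound $B\ge1$ for $\|G\|$, $|s|$ and $|\zeta|$, and write
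\[
G^n(x)=G(f^{n-1}x)\cdots G(x),\qquad \sigma_n(x)=\prod_{k<n}\sigma(f^kx).
\]
The letters $C,c$ denote positive constants that may change from line to line.

The Perron--Frobenius operator is $\mathcal P\phi(x)=\sum_e\sigma(b_ex)|b_e'(x)|\phi(b_ex)$. By the Ruelle--Perron--Frobenius theorem \cite{PaPo,CMS}, it has a positive $\theta$-H\"older eigenfunction with eigenvalue $e^{-r}$. For continuous $\phi$, the sequence $e^{rn}\mathcal P^n\phi$ converges uniformly to a multiple of this eigenfunction. It is bounded in H\"older norm if $\phi$ is $\theta$-H\"older. Integrating the eigenvalue equation gives $r=0$ for closed maps and $r>0$ for open ones.

The stationary density $\varrho$ of $x_n$ is the normalized eigenfunction in the closed case, and is proportional to $\sum_n\mathcal P^n1$ in the open case. In both cases it is positive and $\theta$-H\"older.

It is convenient to read a stationary trajectory backwards. Given $y_0=x$, the past positions $y_1,y_2,\dots$ form a Markov chain, with law $\Pb_x$ and expectation $\Ex_x$. It moves from $x$ to $b_ex$ with probability
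\[
p_e(x)=\sigma(b_ex)\,|b_e'(x)|\,\varrho(b_ex)/\varrho(x)>0 .
\]
For such a step we put $(A_n,S_n)=(G(y_n),s(y_n))$. With the remaining probability the ray has just been injected. Then $(A_n,S_n)=(0,\zeta)$ and $y_n$ has density proportional to $(1-\sigma)\varrho$. For continuous $\phi$,
\begin{equation}
\Ex_x\phi(y_n)\to\int\phi\varrho\,dx\quad\text{uniformly in }x .
\label{mix}
\end{equation}
For closed maps this is the theorem just quoted. For open maps it is Doeblin's theorem, because the injection probability is bounded below.

With $M_n=A_1\cdots A_n$ and $M_0=\Id$, the stationary field is
\begin{equation}
u=\sum_{n\ge1}M_{n-1}S_n .
\label{series}
\end{equation}
Convergence is checked in the next section. We call $\nu_x$ the law of $u$ under $\Pb_x$, and write $\Pb=\int\Pb_x\varrho\,dx$ and $E=|u|$. Given the first $n$ steps of the chain, the field $u_{-n}$ at time $-n$ has law $\nu_{y_n}$.

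The repeller $\RR$ is the set of limits of preimages whose order tends to infinity. It equals $X$ for a closed map. We call the input \emph{non-degenerate} if, for some $x\in\RR$, the law $\nu_x$ is not carried by an affine hyperplane. For an open map it suffices that $\zeta$ has this property.

An \emph{invariant bundle} is a $\theta$-H\"older family of subspaces $F_x$, $x\in\RR$, of fixed dimension $0<k<d$, with $G(b_ex)F_{b_ex}=F_x$. It is \emph{slow} if, for some $\eta<1$,
\[
\|G^n(x)|_{F_x}\|\le C\eta^n\|G^n(x)\|\qquad\text{along all orbits in }\RR .
\]
We call $G$ \emph{irreducible} if every invariant bundle is slow. This is weaker than the usual requirement that there be none \cite{BG}. It holds in each of the following cases:
\begin{itemize}
\item[(a)] $d=1$;
\item[(b)] $d=2$ and the product along some periodic orbit has non-real eigenvalues;
\item[(c)] $G$ is constant on each $J_e$, and no invariant bundle is constant on each bond;
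\item[(d)] a twisting condition holds at a single weakly anisotropic periodic orbit.
\end{itemize}
The first two are immediate. The last two are treated in the Appendix.

The following remark will be used three times. Let $V_x$, $x\in X$, be subspaces of row vectors such that $\{(x,w):w\in V_x\}$ is closed and $V_xG(b_ex)\subset V_{b_ex}$. Then
\begin{equation}
\dim V_x\le\dim V_{x'}\qquad\text{for all }x\in X,\ x'\in\RR .
\label{dim}
\end{equation}
Indeed, $x'$ is a limit of preimages of $x$, and the dimension cannot decrease at a preimage or in a limit. In particular, on $\RR$ the dimension is constant and $V_x$ is continuous.

\section{Generalized Lyapunov exponents}
\label{sec:gle}

For an open map the exponents must be computed on the surviving trajectories:
\begin{equation}
L(q)=\lim_{n\to\infty}\frac1n\log\frac{\int\sigma_n\|G^n\|^q\,dx}{\int\sigma_n\,dx},\qquad q>0 .
\label{gle}
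\end{equation}
To see that the limit exists, we start from the submultiplicative sequence
\[
Z_n(q)=\sup_x\Ex_x\|M_n\|^q,\qquad \Lambda(q)=\lim_n\frac1n\log Z_n(q).
\]
The function $\Lambda$ is finite and convex. Let $M$ be a row vector or a $d\times d$ matrix. On functions that vanish at $M=0$, define
\[
\LL\phi(x,M)=\Ex_x\phi(y_1,MA_1)=\sum_ep_e(x)\,\phi\big(b_ex,MG(b_ex)\big).
\]

Our substitute for bounded distortion is the next estimate. Take $x,x'$ in the same bond, and let $y_n'$ be the preimage of $x'$ along the branches that produce $y_n$. For $\beta>0$ put
\[
\delta_n\phi=\beta^n\,\Ex_x|\phi(y_n,MM_n)-\phi(y_n',MM_n)| .
\]
The same matrix appears in both terms, and paths containing an injection contribute zero.

\begin{lemma}
\label{two}
Let $0<\gamma\le\min(1,q)$ and $0<\beta\le e^{-\Lambda(q)}$. Suppose that $\phi=\beta\LL\phi+\chi$, that $\phi(x,0)=0$, and that
\begin{equation}
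|\phi(x,M)-\phi(x,M')|\le\Gamma\|M-M'\|^\gamma\max(\|M\|,\|M'\|)^{q-\gamma}.
\label{reg}
\end{equation}
Then, with $C$ independent of $\beta$ and $\Gamma$,
\[
\delta_0\phi\le C\Gamma|x-x'|^{\theta\gamma}\|M\|^q+\sum_{n\ge0}\delta_n\chi+\liminf_n\delta_n\phi .
\]
\end{lemma}

\begin{proof}
In $\LL\phi(x',M)$ replace $p_e(x')$ by $p_e(x)$ and $G(b_ex')$ by $G(b_ex)$. By (\ref{reg}), the error is at most $C\Gamma|x-x'|^{\theta\gamma}\|M\|^q$. Applying this at $(y_n,y_n',MM_n)$ gives
\[
\delta_n\phi\le\delta_{n+1}\phi+\delta_n\chi+C\Gamma\,\kappa^{n\theta\gamma}\beta^nZ_n(q)\,|x-x'|^{\theta\gamma}\|M\|^q .
\]
The last terms are summable, since $e^{-n\Lambda}Z_n$ grows subexponentially.
\end{proof}

\begin{lemma}
\label{eig}
For every $q>0$ there is a function $0\le h(x,w)\le|w|^q$ of $x$ and a row vector $w$ such that $\LL h=e^{\Lambda(q)}h$. It satisfies $h(x,aw)=|a|^qh(x,w)$, and $h^{1/\max(1,q)}$ is subadditive in $w$. It is H\"older in $x$ with exponent $\theta\min(1,q)$, and does not vanish identically over $\RR$.
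\end{lemma}

\begin{proof}
We use the classical resolvent construction for positive operators. For $\beta<e^{-\Lambda}$ let
\[
R_\beta(x,w)=\sum_{n\ge0}\beta^n\Ex_x|wM_n|^q,\qquad \Gamma_\beta=\sup_{x,\,|w|=1}R_\beta(x,w).
\]
Then $\beta\LL R_\beta=R_\beta-|w|^q\le(1-1/\Gamma_\beta)R_\beta$. Iterating, and summing over a basis of rows, gives $\beta e^\Lambda\le1-1/\Gamma_\beta$. Hence $\Gamma_\beta\to\infty$ as $\beta\uparrow e^{-\Lambda}$.

The function $R_\beta^{1/\max(1,q)}$ is subadditive, by Minkowski's inequality when $q>1$. So $R_\beta$ satisfies (\ref{reg}) with $\gamma=\min(1,q)$ and $\Gamma=\max(1,q)\Gamma_\beta$. Lemma \ref{two} applies with $\chi=|w|^q$, for which $\delta_n\chi=0$, and with $\delta_nR_\beta\to0$. The functions $R_\beta/\Gamma_\beta$ are therefore uniformly H\"older on $|w|=1$. Any limit point $h$ is an eigenfunction with maximum one on that set.

Finally, $y_n$ lies within $\kappa^n$ of $\RR$ when $M_n\ne0$. If $h$ vanished over $\RR$, we would have $h(x,w)\le C\kappa^{n\theta\gamma}e^{-n\Lambda}Z_n|w|^q\to0$ for every $x$, a contradiction.
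\end{proof}

We extend $h$ to matrices by summing over rows. It remains an eigenfunction, and $h(x,M)\le d\|M\|^q$. A change of variables then gives
\[
c\,e^{n\Lambda}\le\int\varrho\,\Ex_x\|M_n\|^q\,dx=\int\varrho\,\sigma_n\|G^n\|^q\,dx\le Z_n .
\]
Thus the limit (\ref{gle}) exists and $\Lambda(q)=L(q)-r$.

From now on we assume that (\ref{law}) has a solution, in the sense that
\begin{equation}
L(q_0)<r=L(q_*)\qquad\text{for some }0<q_0<q_* .
\label{hyp}
\end{equation}
By H\"older's inequality, $\Lambda<0$ on all of $(0,q_*)$, so we may take $q_0\le1$. We have $Z_n(q_0)\le Ce^{-cn}$. The series (\ref{series}) converges in $L^p$ for every $p<q_*$, uniformly in $x$. The laws of its partial sums are weakly continuous in $x$, and hence so is $\nu_x$.

Condition (\ref{hyp}) has a simple meaning. For a periodic point $x_\circ$ of period $n$, let $\rho$ be the spectral radius of $P=G^n(x_\circ)$. Let $\lambda_2$ be the top Lyapunov exponent of $G$ in the closed case. Then \emph{(\ref{hyp}) holds if and only if some periodic orbit has $\rho>1$, and either the map is open or $\lambda_2<0$.}

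To prove this, note first that $\Lambda(q)\le-r+q\log B$, which is negative for small $q$ if the map is open. For a closed map, $\Lambda(q_0)<0$ implies $\lambda_2<0$ by Jensen's inequality. Conversely, if $\lambda_2<0$, the function $\Ex_x\log\|M_k\|$ has negative mean for some $k$. By (\ref{mix}) and subadditivity, $\sup_x\Ex_x\log\|M_{kn}\|<0$ for large $n$. Hence $Z_{kn}(q)<1$ for small $q$.

Next, an orbit with $\rho>1$ forces $\Lambda(q)\to\infty$, so the root $q_*$ exists. Suppose instead that $\rho\le1$ on all periodic orbits. For a H\"older cocycle over a subshift of finite type, Kalinin's theorem \cite[Theorem 1.3]{Kalinin} then gives $\|G^n\|\le C_\epsilon e^{\epsilon n}$ for every $\epsilon>0$. We apply it to the symbolic coding of $\RR$. Under (\ref{hyp}), the eigenfunction at $q_*$ would satisfy
\[
h(x,\Id)\le Ce^{\epsilon n(q_*-q_0)}Z_n(q_0)\to0\qquad (x\in\RR)
\]
for small $\epsilon$, contrary to Lemma \ref{eig}.

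Irreducibility enters only through the next lemma, which is proved in the Appendix.

\begin{lemma}
\label{irr}
Let $G$ be irreducible and $q=q_*$.
\begin{itemize}
\item[(i)] $h(x,M)\ge c\|M\|^q$ for all $x$ and $M$.
\item[(ii)] Let $\mathcal S$ be a non-empty closed subset of $X\times\{M\ne0\}$, invariant under positive dilations of $M$ and under all the maps $(x,M)\mapsto(b_ex,MG(b_ex))$. For each periodic point $x_\circ$, the set $\mathcal S$ contains a pair $(x_\circ,M)$ in which the rows of $M$ are combinations of left eigenvectors of $P$ with eigenvalues of modulus $\rho$.
\end{itemize}
\end{lemma}

\section{Open maps}
\label{sec:open}

We now determine the stationary tail. Closed maps are included as the case $r=0$. For a periodic orbit, write the eigenvalues of $P$ of largest modulus as $\rho e^{i\alpha_j}$. Define the group of resonant frequencies
\begin{equation}
\Xi=\Big\{\xi\in\mathbb R:\ \xi\log\rho\in2\pi\mathbb Z+\sum_j\alpha_j\mathbb Z\ \text{ for every periodic orbit}\Big\}.
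\label{xi}
\end{equation}
It is finitely generated, because some orbit has $\rho>1$. It reduces to $\{0\}$ if, for instance, two orbits have real dominant eigenvalues and $\log\rho_1/\log\rho_2$ is irrational.

\begin{theorem}
\label{main}
Assume (\ref{hyp}) and a non-degenerate input.
\begin{itemize}
\item[(i)] For every gain $G$, we have $\Pb(E>t)\ge c\,t^{-q_*}$ for $t\ge1$, and
\[
\lim_{t\to\infty}\frac{\log\Pb(E>t)}{\log t}=-q_* .
\]
\item[(ii)] If $G$ is irreducible, then $\Pb_x(E>t)\le Ct^{-q_*}$ for all $x$ and $t>0$. For each bounded Lipschitz function $\psi$ that vanishes near the origin,
\begin{equation}
t^{q_*}\,\Ex_x\psi(u/t)=C_\psi(x,\log t)+o(1)\qquad(t\to\infty),
\label{asym}
\end{equation}
uniformly in $x$. Here $C_\psi(x,\cdot)$ is almost periodic in the sense of Bohr, with frequencies in $\Xi$.
\item[(iii)] If $G$ is irreducible and $\Xi=\{0\}$, then
\[
\Pb(E>t)\sim C_*\,t^{-q_*},\qquad 0<C_*<\infty,
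\]
and the law of the direction $u/E$, given $E>t$, converges.
\end{itemize}
\end{theorem}

The rest of this section is the proof. We write $q=q_*$.

\paragraph{First passage}
For $t\ge1$ let $T$ be the first $n$ with $\|M_n\|>t$, so that $t<\|M_T\|\le Bt$. The sequence $h(y_n,M_n)$ is a martingale, and
\[
\Ex_x[h(y_n,M_n);\,T>n]\le Ct^{q-q_0}Z_n(q_0)\to0 .
\]
Optional stopping yields
\begin{equation}
h(x,\Id)=\Ex_x[h(y_T,M_T);\,T<\infty].
\label{stop}
\end{equation}
Hence $\Pb_x(T<\infty)\ge c\,h(x,\Id)t^{-q}$ for every gain.

\paragraph{Lower bound}
We pass from $M_T$ to $u$ by a stopping argument, in the spirit of the maximal inequality used in \cite{Goldie}. Let $W_x$ be the space of rows $w$ for which $wu$ is constant under $\nu_x$. This family has a closed graph, by weak continuity. Conditioning on the first step gives $W_xG(b_ex)\subset W_{b_ex}$. By (\ref{dim}) and non-degeneracy, $W_x=\{0\}$ for all $x$.

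It follows that, for some $\epsilon>0$,
\[
\nu_y(|a+Mu|>\epsilon)\ge\epsilon\qquad\text{for all }y\in X,\ a\in\mathbb R^d,\ \|M\|=1 .
\]
Otherwise $a_k+M^{(k)}u\to0$ in probability under $\nu_{y^{(k)}}$ along some sequence. Tightness bounds the $a_k$, and a subsequential limit produces a non-zero row in some $W_y$.

On $\{T<\infty\}$ we have $u=a+M_Tu_{-T}$, where $a$ is determined by the first $T$ steps. Therefore $\Pb_x(E>\epsilon t)\ge\epsilon\,\Pb_x(T<\infty)$. Integration over $x$ gives the lower bound in (i). The limit in (i) follows because all moments of order $p<q$ are finite.

\paragraph{Upper bound}
Let $G$ be irreducible from here on. By (\ref{stop}) and Lemma \ref{irr}(i), $\Pb_x(T<\infty)\le Ct^{-q}$. Let $N_t$ count the indices $n\ge0$ with $\|M_n\|>t$. Then
\begin{equation}
\Pb_x(N_t>k)\le Ct^{-q}e^{-ck}\qquad(t>0,\ k=0,1,\dots).
\label{occ}
\end{equation}
For $t\ge1$, the event requires $T<\infty$ and $\|A_{T+1}\cdots A_{T+n}\|>1/B$ for some $n\ge k$. The conditional probability of the latter is at most $C\sum_{n\ge k}Z_n(q_0)$. For $t<1$, Markov's inequality with exponent $q_0$ suffices.

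If $N_t=0$ and $N_{t4^{-j}}\le2^j$ for all $j\ge1$, then $E\le B\sum_n\|M_n\|\le4Bt$. Consequently
\[
\Pb_x(E>4Bt)\le Ct^{-q}\Big(1+\sum_{j\ge1}4^{jq}e^{-c2^j}\Big),
\]
which is the bound in (ii). Summing (\ref{occ}) over $k$, and then over dyadic scales, also gives
\begin{align}
\sum_n\Pb_x(\|MM_n\|>v)&\le Cv^{-q}\|M\|^q,\label{pot1}\\
\sum_n\Ex_x\big[\|MM_n\|^{q+1};\,\|MM_n\|\le v\big]&\le Cv\|M\|^q\label{pot2}
\end{align}
for all $v>0$.

\paragraph{Rescaling}
Put $\Phi(x,M)=\Ex_x\psi(Mu)$, which is a continuous function. Take $\gamma=\frac12\min(1,q)$. The difference $|\psi(Mu)-\psi(M'u)|$ is at most $C\|M-M'\|^\gamma E^\gamma$, and it vanishes unless $E>c/\max(\|M\|,\|M'\|)$. By the upper bound, $\Phi$ satisfies (\ref{reg}).

We have $\Phi=\LL\Phi+\chi$, where
\[
\chi(x,M)=\Ex_x\big[\psi(MS_1+MA_1u_{-1})-\psi(MA_1u_{-1})\big].
\]
For small $M$ the bracket is $O(\|M\|)$ and vanishes unless $|u_{-1}|>c/\|M\|$. Thus
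\begin{equation}
|\chi(x,M)|\le C\min(1,\|M\|^{q+1}).
\label{chi}
\end{equation}

We apply Lemma \ref{two} with $\beta=1$. Since $|\Phi|\le C\|M\|^{q_0}$, we have $\delta_n\Phi\to0$. Split $\sum_n\delta_n\chi$ according to whether $\|MM_n\|$ is below $1/v$, above $v$, or in between. Then (\ref{pot1})--(\ref{chi}) give
\[
\sum_n\delta_n\chi\le C\|M\|^q\big(v^{-1}+v^{-q}+v^q\omega_v(|x-x'|)\big),
\]
where $\omega_v$ is the modulus of continuity of $\chi$ on $\|M\|\le v$. Since $v$ is arbitrary, the function $K_0=\Phi/h$ on $M\ne0$ is bounded and satisfies
\begin{equation}
|K_0(x,M)-K_0(x',M')|\le\omega\big(|x-x'|+\|M-M'\|/\|M\|\big)
\label{equi}
\end{equation}
on each bond, for some non-decreasing $\omega$ with $\omega(0+)=0$.

Let $K_z(x,M)=K_0(x,e^{-z}M)$, and let $\mathcal K$ be the set of its locally uniform limit points as $z\to\infty$. This set is non-empty, compact and invariant under dilations of $M$. Its elements satisfy (\ref{equi}). By (\ref{chi}),
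\begin{equation}
|hK_z-\LL(hK_z)|\le Ce^{-z}\|M\|^{q+1},
\label{defect}
\end{equation}
so $hK=\LL(hK)$ for $K\in\mathcal K$. In other words, $K(x,M)$ is an average of the values $K(b_ex,MG(b_ex))$, with strictly positive weights that do not depend on $K$.

\paragraph{Almost periods}
Fix a periodic orbit and put $\epsilon_k=\max_j|e^{ik\alpha_j}-1|$. We claim that
\begin{equation}
|K(x,\rho^kM)-K(x,M)|\le\omega(C\epsilon_k)\qquad(K\in\mathcal K,\ k\in\mathbb Z).
\label{ap}
\end{equation}
It is enough to take $k\ge1$. Let $D$ be the supremum of $K(x,\rho^kM)-K(x,M)$ over $K$, $x$ and $M$. By dilation invariance we may restrict to $\|M\|=1$, so the supremum is attained. Let $\mathcal S$ be the set of pairs $(x,M)$ at which some $K$ attains it. This set is closed and dilation invariant. By the averaging property, the same $K$ attains $D$ at all the pairs $(b_ex,MG(b_ex))$.

Choose $(x_\circ,M)\in\mathcal S$ as in Lemma \ref{irr}(ii), with a corresponding $K$. This $K$ attains $D$ at $(x_\circ,M')$ for every $M'=MP^{jk}$, $j\ge0$. Moreover $\|M'P^k-\rho^kM'\|\le C\epsilon_k\rho^k\|M'\|$, with $C$ depending only on $P$. Hence
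\[
K(x_\circ,MP^{(j+1)k})-K(x_\circ,MP^{jk})\ge D-\omega(C\epsilon_k)\qquad\text{for all }j\ge0 .
\]
Since $K$ is bounded, $D\le\omega(C\epsilon_k)$. The same argument for the infimum proves (\ref{ap}).

For each $\delta>0$, the integers $k$ with $\epsilon_k<\delta$ have bounded gaps. Applied to an orbit with $\rho>1$, (\ref{ap}) therefore shows that $z\mapsto K(x,e^{-z}M)$ is almost periodic.

Let $\xi$ be one of its frequencies, with Fourier coefficient $a\ne0$. For every periodic orbit, (\ref{ap}) gives $|a|\,|\rho^{ik\xi}-1|\le\omega(C\epsilon_k)$. So $k\mapsto\rho^{ik\xi}$ extends to a continuous character of the closed subgroup of the torus generated by $(e^{i\alpha_j})_j$. Such a character extends to the whole torus. Thus $\rho^{i\xi}=\prod_je^{im_j\alpha_j}$ for some integers $m_j$, and $\xi\in\Xi$.

\paragraph{Convergence}
Choose $z_k\to\infty$ such that $K_{z_k}\to K$. Let $\eta_k\to0$ be the maximum of $|K_{z_k}-K|$ on $1\le\|M\|\le B$. For $\|M\|\le1$, follow the function $h(K_{z_k}-K)$ along the chain until $\|MM_n\|$ first exceeds one.

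The stopped value contributes at most $\eta_kh(x,M)$. The paths not yet stopped at time $n$ contribute $O(Z_n(q_0))\to0$. By (\ref{pot2}), the errors (\ref{defect}) add up to at most $Ce^{-z_k}\|M\|^q$. Hence $|K_{z_k}-K|\le\eta_k+Ce^{-z_k}$ on all of $0<\|M\|\le1$. In particular,
\[
\sup_x\,\sup_{z\ge z_k}\big|K_z(x,\Id)-K(x,e^{z_k-z}\Id)\big|\to0 .
\]

An almost periodic function has the same supremum norm on a half-line as on the whole line. The functions $z\mapsto K(x,e^{z_k-z}\Id)$ therefore form a uniform Cauchy sequence. Their limit is almost periodic with frequencies in $\Xi$, and it differs from $K_z(x,\Id)$ by $o(1)$. The left side of (\ref{asym}) equals $h(x,\Id)K_{\log t}(x,\Id)$, so (ii) is proved.

If $\Xi=\{0\}$, then $C_\psi$ does not depend on $t$. Take a Lipschitz function $\psi$ with $1_{|u|\ge1+\epsilon}\le\psi\le1_{|u|>1}$. Then $\psi(u)\le1_{|u|>1}\le\psi((1+\epsilon)u)$, and the limits for these two test functions differ by the factor $(1+\epsilon)^q$. Hence $t^q\Pb(E>t)$ converges, and the limit is positive by (i). Multiplying $\psi$ by a non-negative Lipschitz function of $u/|u|$ gives the convergence of the direction. This completes the proof. \qed

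\section{L\'evy statistics}
\label{sec:levy}

A detector integrates the signal along one trajectory. Large values arrive in bursts, so the tail alone does not determine the statistics of this integral. They are nevertheless of L\'evy type.

\begin{theorem}
\label{levy}
Under the assumptions of Theorem \ref{main}(iii), for every $p>q_*$ there is $0<\Theta<\infty$ such that the stationary process satisfies
\[
\lim_{N\to\infty}\Ex\exp\Big(-\lambda N^{-p/q_*}\sum_{n<N}E_n^p\Big)=\exp\big(-\Theta\lambda^{q_*/p}\big),\qquad\lambda>0 .
\]
\end{theorem}

In particular, when $q_*<2$ the integrated intensity $\sum_n|u_n|^2$ has a one-sided stable limit of index $q_*/2$. Stable limits for independent matrices were obtained in \cite{GGL}. We use the block method for clustered extremes \cite{DH}.

\begin{proof}
Write $q=q_*$, $Y_n=|u_{-n}/t|^p$ and $\bar Y_n=\min(1,Y_n)$. Condition on the first $n$ steps. By the tail bound, both $\bar Y_n$ and $\bar Y_n|u_{-n}/t|^{q_0}$ have conditional mean at most $Ct^{-q}$.

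For $j<n$ we have $u_{-j}=a_{j,n}+M_{j,n}u_{-n}$, with $M_{j,n}=A_{j+1}\cdots A_n$ and $\Ex_x|a_{j,n}|^{q_0}\le C$. Both coefficients are determined by the first $n$ steps. Using $\bar Y_j\le|u_{-j}/t|^{q_0}$, we obtain
\begin{equation}
\Ex_x[\bar Y_j\bar Y_n]\le Ct^{-q}\big(t^{-q_0}+e^{-c(n-j)}\big).
\label{pair}
\end{equation}

For fixed $k$ consider the continuous function
\[
\phi_{k,t}(x)=t^q\,\Ex_x\big[(1-e^{-Y_k})\,e^{-Y_0-\dots-Y_{k-1}}\big].
\]
The vectors $a_{j,k}$ are bounded, so dropping them changes $\phi_{k,t}$ by $o(1)$. Given the first $k$ steps, the bracket then becomes $\psi(u_{-k}/t)$, with
\[
\psi(v)=(1-e^{-|v|^p})\exp\Big(-\sum_{j<k}|M_{j,k}v|^p\Big).
\]
The regions $|v|<\epsilon$ and $|v|>1/\epsilon$ contribute $O(\epsilon^{p-q}+\epsilon^q)$. On the remaining annulus these functions are equicontinuous, so finitely many Lipschitz functions approximate them uniformly. By (\ref{asym}), $\phi_{k,t}$ converges uniformly to a continuous function $\phi_k$. By stationarity, the numbers $\Theta_k=\int\phi_k\varrho\,dx$ decrease to a limit $\Theta$.

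We now use the identity
\[
1-e^{-\sum_{n<m}Y_n}=\sum_{n<m}(1-e^{-Y_n})\,e^{-\sum_{j<n}Y_j}.
\]
For fixed $m$, the mean of the left side multiplied by $t^q$ tends to $\sum_{n<m}\Theta_n$. Keep on the left only the indices divisible by $k$. Bonferroni's inequality and (\ref{pair}) then give $\Theta\ge(\Theta_0-Ce^{-ck})/k$. Since $\Theta_0>0$ by Theorem \ref{main}(i), we conclude that $\Theta>0$.

Next take $m=\lfloor\log^2t\rfloor$, and keep only the indices $j\ge n-k$ in each inner sum. By (\ref{pair}),
\[
t^q\,\Ex_x\big[1-e^{-\sum_{n<m}Y_n}\big]=\sum_{k\le n<m}\Ex_x\phi_{k,t}(y_{n-k})+O\big(k+me^{-ck}+m^2t^{-q_0}\big).
\]
Let $t\to\infty$, use (\ref{mix}), and then let $k\to\infty$. We find, uniformly in $x$,
\begin{equation}
\Ex_x\,e^{-\sum_{n<m}Y_n}=1-mt^{-q}(\Theta+o(1)).
\label{block}
\end{equation}

Finally set $t=N^{1/q}\lambda^{-1/p}$. Divide the $N$ indices into blocks of length $m$, separated by gaps of length $\ell=\lfloor(\log t)^{3/2}\rfloor$. Discarding the gaps and the last incomplete block changes the Laplace transform by $O((N\ell/m+m)t^{-q})=o(1)$.

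Truncate the series for each $u_{-n}$ after $\ell$ terms. The function $e^{-|v|^p}$ is $q_0$-H\"older, so the total error is $O(Ne^{-c\ell})=o(1)$, and (\ref{block}) remains valid. Different blocks now depend on disjoint stretches of the chain. Since (\ref{block}) is uniform in $x$, the Markov property gives
\[
\big(1-mt^{-q}(\Theta+o(1))\big)^{\lfloor N/(m+\ell)\rfloor}\to\exp(-\Theta\lambda^{q/p}). \qedhere
\]
\end{proof}

\section{Examples}
\label{sec:ex}

Consider first the open map of \cite{Lepri20}, with slopes $2$ and $a>2$, gains $g>1>l$, $s=0$ and $\zeta=1$. Its input is non-degenerate, since $\nu_0$ charges both $1$ and $g$. The escape rate is $r=-\log(1/2+1/a)$, and $q_*$ is the smallest positive root of
\[
(1-g^q/2)(1-l^q/2)=(gl)^q/a^2 ,
\]
in agreement with \cite{BT}. The two fixed points give $\Xi=\{0\}$ when $\log g/\log l$ is irrational. This holds for the values $g=1.4$, $l=0.8$ used in \cite{Lepri20}, so the comb of peaks seen there leaves no modulation in the far tail. When the ratio is rational, $\log E$ lies on a lattice and $t^{q_*}\Pb(E>t)$ cannot converge. The condition on $\Xi$ therefore cannot be dropped from Theorem \ref{main}(iii).

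Irreducibility cannot be dropped from part (ii) either. Take $\sigma=e^{-r}<1$, $s=0$, $\zeta$ uniform in $[1,2]^2$, and the constant gain $G=g\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ with $g>1$. A ray of age $\tau$ has $E\asymp(1+\tau)g^\tau$, and $\tau$ is geometric. Hence $\Pb(E>t)\asymp(t/\log t)^{-q_*}$, with $q_*=r/\log g$. Corrections of this kind are known for independent triangular matrices \cite{DZ}.

Our last example lies outside the earlier theorems. It describes an anisotropic amplifier preceded by a polarization rotation that depends on the position of the ray:
\[
f(x)=2x \bmod 1,\qquad G(x)=\begin{pmatrix}g&0\\0&l\end{pmatrix}R\Big(2\pi x+\frac\pi2\Big),\qquad g=2,\quad l=\frac14 .
\]
Here $R$ is the rotation matrix. Gains of this form go back to Herman \cite{Herman}. We take $\sigma=e^{-r}<1$, $\zeta$ uniform on the unit circle, and any H\"older source.

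At the fixed point $0$ the eigenvalues are $\pm i/\sqrt2$, so $G$ is irreducible. Along the orbit $\{1/3,2/3\}$ the product has determinant $(gl)^2$ and trace $-\frac34(g^2+l^2)-\frac12gl$. Its dominant eigenvalue is $-\mu/2$, where
\[
\mu+\mu^{-1}=\frac{211}{32},\qquad \mu=\frac{211+35\sqrt{33}}{64}>6 .
\]
Thus (\ref{hyp}) holds. The ratio $\mu^2$ of the two eigenvalues exceeds the expansion $4$ along this orbit, so the gain is not fiber bunched.

The number $\mu$ has algebraic norm one, so $\log\mu/\log2$ is irrational. Both orbits have phases in $(\pi/2)\mathbb Z$, and therefore $\Xi=\{0\}$. Theorems \ref{main}(iii) and \ref{levy} apply for every $r>0$.

The boundary of the L\'evy regime can be found exactly. On symmetric matrices, conjugation by a rotation through $\varphi$ fixes the trace part and multiplies the two traceless modes by $e^{\pm2i\varphi}$. Expand $\operatorname{tr}[G^n(G^n)^T]$ in these modes. Each term is a constant times $\exp(4\pi ix\sum_km_k2^k)$, with $m_k\in\{-1,0,1\}$. The sum in the exponent vanishes only when all $m_k=0$. Hence
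\[
\int_0^1\operatorname{tr}[G^n(G^n)^T]\,dx=2\Big(\frac{g^2+l^2}{2}\Big)^n,\qquad L(2)=\log\frac{65}{32}.
\]
We conclude that $q_*<2$ if and only if $r<\log(65/32)$.

\section{Conclusions}

We have shown that the relation $L(q)=r$ of \cite{Lepri20} fixes the tail exponent for all H\"older matrix gains over expanding Markov maps, provided that the input is non-degenerate and $L$ is computed on surviving trajectories. For irreducible gains there is no logarithmic correction, and periodic orbits restrict the possible oscillations of the amplitude. When they exclude all oscillations, the tail is an exact power law, and time integrals of $E^p$ with $p>q_*$ obey a L\'evy law.

The proofs use a finite Markov partition, uniform expansion and bounded coefficients, whereas the theorems for independent matrices allow unbounded ones. They give neither a rate of convergence nor a closed formula for $C_*$. Invertible dynamics with a gain that depends on both past and future, as in a billiard, is not covered.

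\section*{Appendix}

For a family $V_x$ as in (\ref{dim}), let $F_x$ be its annihilator and $\Pi_x$ the orthogonal projector onto $F_x$. On $\RR$ the dimension is constant. There $G(b_ex)F_{b_ex}=F_x$, and
\begin{equation}
\|\Pi_x-\Pi_{x'}\|=\max\{|w\Pi_{x'}|:\ w\in V_x,\ |w|\le1\}.
\label{angle}
\end{equation}

\paragraph{Proof of Lemma \ref{irr}(i)}
The kernels $V_x=\{w:h(x,w)=0\}$ are subspaces to which (\ref{dim}) applies. By Lemma \ref{eig}, $F_x\ne\{0\}$ on $\RR$. Subadditivity and compactness give
\[
c|w\Pi_x|^q\le h(x,w)\le|w\Pi_x|^q\qquad(x\in\RR).
\]
Let $\Omega$ be the modulus of continuity of $\Pi$ on $\RR$ within bonds. By (\ref{angle}) and Lemma \ref{eig}, $\Omega(\delta)^q\le C\delta^{\theta\gamma}$, where $\gamma=\min(1,q)$.

We must improve this to $\Omega(\delta)\le C\delta^\theta$. Take $w\in V_x$ with $|w|\le1$. Let $M_n$ and $M_n'$ be the products along the same branches, starting from $x$ and $x'$. Since $wM_n\Pi_{y_n}=0$,
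\[
wM_n'\Pi_{y_n'}=wM_n'(\Pi_{y_n'}-\Pi_{y_n})+w(M_n'-M_n)\Pi_{y_n}.
\]
Inserting this into $h(x',w)=\LL^nh(x',w)$ gives
\[
\Omega(\delta)^q\le CZ_n(q)\,\Omega(\kappa^n\delta)^q+C_n\delta^{\theta q},
\]
with $C$ independent of $n$. Choose $n$ such that $CZ_n\kappa^{n\theta\gamma}\le1/2$, and iterate. The first term tends to zero by the initial bound, which leaves $\Omega(\delta)^q\le2C_n\delta^{\theta q}$.

If $V_x\ne\{0\}$ on $\RR$, then $F$ is an invariant bundle and hence slow. For $x\in\RR$ and $|w|=1$ we would get
\[
h(x,w)\le\Ex_x\|M_n\Pi_{y_n}\|^q\le C\eta^{nq}Z_n(q)\to0,
\]
contrary to Lemma \ref{eig}. So $V_x=\{0\}$ on $\RR$, and everywhere by (\ref{dim}). Compactness gives the claim. \qed

\paragraph{Proof of Lemma \ref{irr}(ii)}
Let $I$ be the bond containing $x_\circ$, let $b:I\to I$ be the inverse branch of $f^n$ that fixes $x_\circ$, and put $P(x)=G^n(bx)$. The proofs of Lemmas \ref{two} and \ref{eig} apply to the system with the single branch $b$, weight one and $q=1$. Its repeller is $\{x_\circ\}$. They give seminorms $H(x,\cdot)$, $\theta$-H\"older in $x$, such that
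\[
H(bx,wP(x))=\rho'H(x,w),\qquad H(x_\circ,\cdot)\not\equiv0 .
\]
The definition of the growth rate gives $\rho'\ge\rho$, and the equation at $x_\circ$ gives $\rho'\le\rho$.

For $x\in X$ define $\tilde H(x,w)=\sum\epsilon^kH(y_k,wM_k)$. The sum runs over all finite sequences of inverse branches from $x$ that end in $I$, and $k\ge0$ is their length. For small $\epsilon$ this is a $\theta$-H\"older family of seminorms, and (\ref{dim}) applies to its kernels. On $\RR$ we have $\tilde H(x,w)\asymp|w\Pi_x|$, so $\Pi$ is $\theta$-H\"older by (\ref{angle}). Moreover
\[
\rho^kH(x_\circ,w)\le\tilde H(x_\circ,wP^k)\le C|w|\,\|P^k\Pi_{x_\circ}\| .
\]
Thus $F$ is neither zero nor slow. By irreducibility, all the kernels are trivial.

It follows that $\mathcal S$ contains a pair $(y,M)$ with $y\in I$ and $H(y,w)>0$ for some row $w$ of $M$. Iterating $b$ gives pairs $(b^ky,M^{(k)})\in\mathcal S$ with $\|M^{(k)}\|\ge c\rho^k$ and $b^ky\to x_\circ$.

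Let $U$ be the sum of the generalized left eigenspaces of $P$ with eigenvalues of modulus less than $\rho$. Choose a norm on rows in which $P|_U$ has norm $\rho_-<\rho$, and measure a matrix by its largest row. If every limit point of $M^{(k)}/\|M^{(k)}\|$ had all its rows in $U$, then $\limsup_k\|M^{(k+1)}\|/\|M^{(k)}\|\le\rho_-$. This contradicts the growth just found.

Hence $\mathcal S$ contains a pair $(x_\circ,M)$ with a row outside $U$. By the Jordan form of $P$, every limit point of $MP^k/\|MP^k\|$ has the required form. \qed

\paragraph{Criterion (c)}
Let $F$ be an invariant bundle with annihilator $V$. For each bond, form the sum of the spaces $V_x$ over the points of $\RR$ in that bond. These sums are non-zero and are mapped into one another by the constant matrices. By strong connectivity they have equal dimensions, so by hypothesis each is the whole space.

In each bond we can therefore choose a basis of rows $w_j\in V_{x_j}$. Follow $n$ inverse branches, with product $M$, from $x$ and from $x_j$ to points $y$ and $y^{(j)}$. Then
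\[
|w_jM\Pi_y|=|w_jM(\Pi_y-\Pi_{y^{(j)}})|\le C\kappa^{n\theta}\|M\| ,
\]
so $F$ is slow.

\paragraph{Criterion (d)}
This is the holonomy argument of Bonatti and Viana \cite{BV}, used at one orbit only. With $b$ and $P(x)$ as above, suppose that $\upsilon=\|P\|\,\|P^{-1}\|\,\kappa^{n\theta}<1$. Let $y\in I$ be a preimage of $x_\circ$ of order $m$, and set
\[
Q=\lim_{k\to\infty}G^m(y)P(y)P(by)\cdots P(b^{k-1}y)\,P^{-k}.
\]
Successive terms differ by $O(\upsilon^k)$, so the limit exists. The twisting condition is that $P$ and $Q$ have no common invariant subspace other than $\{0\}$ and $\mathbb R^d$.

Suppose that $V$ annihilates an invariant bundle. For a unit row $w\in V_{x_\circ}$, the row $wG^m(y)P(y)\cdots P(b^{k-1}y)$ lies in $V_{b^ky}$. It is therefore within $C\|P\|^k\kappa^{nk\theta}$ of $V_{x_\circ}$. Multiplying by $P^{-k}$, which preserves $V_{x_\circ}$, and letting $k\to\infty$ gives $wQ\in V_{x_\circ}$. So the twisting condition excludes every invariant bundle, however anisotropic the gain is along other orbits.

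\begin{thebibliography}{99}
\bibitem{LTG} S. Lepri, C. Trono, G. Giacomelli, Phys. Rev. Lett. 118 (2017) 123901.
\bibitem{Deutsch} J. M. Deutsch, Phys. Rev. E 48 (1993) R4179.
\bibitem{Lepri20} S. Lepri, Chaotic fluctuations in graphs with amplification, Chaos Solitons Fractals 139 (2020) 110003; arXiv:2006.11015.
\bibitem{Lepri23} S. Lepri, Large fluctuations in amplifying graphs, arXiv:2301.01980.
\bibitem{Kesten73} H. Kesten, Acta Math. 131 (1973) 207.
\bibitem{Goldie} C. M. Goldie, Ann. Appl. Probab. 1 (1991) 126.
\bibitem{Saporta} B. de Saporta, Stochastic Process. Appl. 115 (2005) 1954.
\bibitem{Roit} A. Roitershtein, Ann. Appl. Probab. 17 (2007) 572.
\bibitem{Collamore} J. F. Collamore, Ann. Appl. Probab. 19 (2009) 1404.
\bibitem{BT} B. K. Beare, A. A. Toda, Econometrica 90 (2022) 1811; arXiv:1712.01431.
\bibitem{Lalley} S. P. Lalley, Acta Math. 163 (1989) 1.
\bibitem{Keller} G. Keller, J. London Math. Soc. 89 (2014) 603; arXiv:1209.2287.
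\bibitem{BDGHU} D. Buraczewski, E. Damek, Y. Guivarc'h, A. Hulanicki, R. Urban, Probab. Theory Relat. Fields 145 (2009) 385.
\bibitem{GL} Y. Guivarc'h, \'E. Le Page, Ann. Inst. H. Poincar\'e Probab. Statist. 52 (2016) 503; arXiv:1204.6004.
\bibitem{BM} P. G. Barrientos, D. Malicet, Limit theorems for random matrix products with a simple top Lyapunov exponent, arXiv:2610.12678.
\bibitem{CLR} C. Chalhoub, J. S. W. Lamb, M. Rasmussen, Critical exponents and near-critical limits for random matrix products, arXiv:2611.34333.
\bibitem{PP} K. Park, M. Piraino, Commun. Math. Phys. 389 (2022) 1475; arXiv:2007.02349.
\bibitem{MV} R. Mohammadpour, P. Varandas, Statistical properties of equilibrium states for fiber-bunched matrix cocycles and applications, arXiv:2508.05771.
\bibitem{Feller} W. Feller, An Introduction to Probability Theory and Its Applications, Vol. II, Wiley, 1971, Ch. XI.
\bibitem{Kesten74} H. Kesten, Ann. Probab. 2 (1974) 355.
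\bibitem{Mentemeier} S. Mentemeier, On Kesten's multivariate Choquet--Deny lemma, arXiv:1302.5284.
\bibitem{PaPo} W. Parry, M. Pollicott, Ast\'erisque 187--188 (1990).
\bibitem{CMS} P. Collet, S. Mart\'inez, B. Schmitt, Nonlinearity 7 (1994) 1437.
\bibitem{BG} J. Bochi, E. Garibaldi, J. \'Ec. polytech. Math. 6 (2019) 947.
\bibitem{Kalinin} B. Kalinin, Liv\v{s}ic theorem for matrix cocycles, Ann. of Math. 173 (2011) 1025.
\bibitem{GGL} Z. Gao, Y. Guivarc'h, \'E. Le Page, Ann. Inst. H. Poincar\'e Probab. Statist. 51 (2015) 319.
\bibitem{DH} R. A. Davis, T. Hsing, Ann. Probab. 23 (1995) 879.
\bibitem{DZ} E. Damek, J. Zienkiewicz, J. Difference Equ. Appl. 24 (2018) 520.
\bibitem{Herman} M. R. Herman, Comment. Math. Helv. 58 (1983) 453.
\bibitem{BV} C. Bonatti, M. Viana, Ergodic Theory Dynam. Systems 24 (2004) 1295.
\end{thebibliography}

\end{document}
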